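# Optimal Regularizations for the Restoration of Chiral and Axial Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fastest restoration of chiral and axial symmetries that a regularization can produce is determined in the mean-field SU(3) Nambu–Jona-Lasinio model. We consider general regulators that are independent of the temperature $T$ and the quark chemical potential $\mu$, and require that the quark condensates keep their physical sign for $|\mu|\le\kappa T$. It is shown that the light condensate at $\mu=0$ then cannot fall faster than $T^{-a_*(\kappa)}$. The exponent $a_*$ is fixed by a sign change of the Hurwitz zeta function and contains no model parameter. The bound is sharp: every smaller exponent is realized by a covariant regulator that preserves the vacuum potential, reaches the Stefan–Boltzmann limit, and keeps all three condensates physical at every temperature. With a constant anomaly coefficient, the law $\chi\propto T^{-8}$ expected for the topological susceptibility in QCD can be obtained for $\kappa\le1.46$, but not for $\kappa\ge1.47$. If the sign is to be kept at all densities, the limit is $T^{-3}$, and the remaining suppression must come from the anomaly coefficient.

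## I. INTRODUCTION

Chiral symmetry and the axial U$_A$(1) symmetry are both expected to be effectively restored in hot QCD. Effective models are often used to ask whether the melting of the quark condensates is enough to restore the axial symmetry, or whether instantons must be suppressed as well. In the Nambu–Jona-Lasinio (NJL) model the answer depends on the regularization, which is part of the definition of the model.

Costa, Ruivo and de Sousa [1] compared a three-momentum cutoff $\Lambda$ on the vacuum integrals only (regularization I) with a cutoff on all integrals (regularization II). With the former, the pressure approaches the Stefan–Boltzmann limit. The three condensates and the topological susceptibility also vanish near $T_{eff}\simeq333$ MeV, so that the axial symmetry appears to be restored by the condensates alone. Above $T_{eff}$, however, the condensates change sign, and they had to be set to zero by hand [1,2].

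The sign change has since been found with other vacuum regulators [3], and its location in the $(T,\mu)$ plane has been mapped [4]. Returning to regularization II spoils the speed of sound [5]. Renormalization-group consistent schemes cure that defect but bring back the sign change, whose removal was recently left as an open problem [6]. The closest earlier result is due to Moreira, Hiller, Osipov and Blin [7]. They regulate the whole gap equation, with a Pauli–Villars or a sharp cutoff, and recover the Stefan–Boltzmann limit through an integration constant. Their condensates keep the physical sign as $T\to\infty$ at fixed $\mu$. Related instabilities of nonlocal models are studied in Ref. [8].

These works examine particular schemes. Our goal is to find how fast the symmetries can be restored by an arbitrary regularization without a sign change, and to construct regularizations that approach this limit.

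We use the three-flavor Lagrangian

$$
\mathcal L=\bar q(i\gamma\cdot\partial-\hat m)q+\frac{g_S}{2}\sum_{b=0}^8\left[(\bar q\lambda^bq)^2+(\bar qi\gamma_5\lambda^bq)^2\right]-K\left[\det\bar q(1+\gamma_5)q+\det\bar q(1-\gamma_5)q\right],
\tag{1}
$$

with $g_S>0$, $K=-g_D>0$, $m_u=m_d=m_l>0$ and $m_s>0$. For illustration we take $\Lambda=602.3$ MeV and $m_s=140.7$ MeV, as in Ref. [1]. Let $\sigma_i=-\langle\bar q_iq_i\rangle$, so that the physical sign is $\sigma_i\ge0$. The gap equations are

$$
\sigma_i=F(M_i;T,\mu),\qquad M_i=m_i+2g_S\sigma_i+2K\sigma_j\sigma_k ,
\tag{2}
$$

where $i,j,k$ are distinct. They follow from the potential

$$
\Omega=g_S\sum_i\sigma_i^2+4K\sigma_u\sigma_d\sigma_s+\sum_iW(M_i),\qquad W(M)=-P_0-\int_0^MF\,dM' .
\tag{3}
$$

Following Ref. [7], the constant $P_0(T,\mu)$ is the pressure of one free massless flavor. With the sharp cutoff, the vacuum value of the quark loop $F$ is

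$$
F_\Lambda(M)=\frac{N_cM}{\pi^2}\int_0^\Lambda\frac{p^2dp}{\sqrt{p^2+M^2}} .
\tag{4}
$$

In regularization I, at $\mu=0$ and small $M$, one has $F_{\rm I}\simeq N_cM(\Lambda^2-\pi^2T^2/3)/2\pi^2$. Since $\sigma_u=\sigma_d=0$ implies $M_u=m_l$, this gives $T_{eff}\simeq\sqrt3\Lambda/\pi=332$ MeV for any couplings (compare Ref. [4]). Thus $T_{eff}$ measures the cutoff.

We consider quark loops of the form

$$
F(M;T,\mu)=2T\,{\rm Re}\sum_{n\ge0}G(M;\omega_n-i\mu),\qquad\omega_n=(2n+1)\pi T,
\tag{5}
$$

where $G$ is real for real frequency and does not depend on $T$ or $\mu$. In the wedge $|\mu|\le\kappa T$, with $\kappa>0$, the frequencies $z=\omega_n-i\mu$ satisfy

$$
|\arg z|\le\alpha\equiv\arctan(\kappa/\pi).
$$

Fix a mass range $|M|\le M_{\max}$ that contains the current masses in its interior. We call a regularization *state independent* if $G$ is analytic in $z$ on a neighborhood of this sector for $|z|\ge z_0$, and obeys there

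$$
|G|+|\partial_MG|\le C|z|^{-1-\epsilon}
\tag{6}
$$

for some $\epsilon>0$. We exclude the trivial case $G(m_l;\cdot)\equiv0$. Condition (6) asks for little more than convergence of the sum. Neither covariance nor a spectral representation is assumed. Examples are listed in Table I. Regularization I is not in this class, nor is a thermal cutoff larger than $\Lambda$; both already fail at $\mu=0$.

**TABLE I.** Regulators $R$ in $G=(2N_cM/\pi^2)\int_0^\infty p^2dp\,R/u$, where $u=z^2+p^2+M^2$ and $v=1+u/L^2$.

| Scheme | $R$ |
|---|---|
| Regularization II | $1$ for $p<\Lambda$, otherwise $0$ |
| Pauli–Villars [7] | $v^{-2}$ |
| Proper time on all terms ($\kappa<\pi$) | $e^{-u/L^2}$ |
| Case A (this work) | $v^{-1-a/2}$ |
| Case B (this work) | Eq. (15) |

The restoration of the axial symmetry will be measured by $\chi=d^2\Omega/d\theta^2$ at vacuum angle $\theta=0$. This curvature includes a contact term, so it need not equal the two-point function [9] used in Ref. [1]. In three-flavor QCD the dilute instanton gas gives $\chi\propto T^{-8}$ up to logarithms [10], and lattice results support this slope [11].

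## II. ANALYTICAL RESULTS

We begin with the condensates and then turn to the topological susceptibility and the pressure. The limiting exponent is defined through

$$
Z(a,\kappa)={\rm Re}\sum_{n\ge0}w_n^{-1-a}=\frac{{\rm Re}\,\zeta(1+a,\tfrac12-\tfrac{i\kappa}{2\pi})}{(2\pi)^{1+a}},\qquad w_n=(2n+1)\pi-i\kappa,
\tag{7}
$$

$$
a_*(\kappa)=\sup\{a>0:\ Z(a,\kappa')\ge0\ \text{ for all }\ 0\le\kappa'\le\kappa\}.
\tag{8}
$$

**Lemma.** *One has*

$$
\max\Big\{1,\frac{\pi}{2\alpha}-1\Big\}\le a_*(\kappa)\le\frac\pi\alpha-1 .
\tag{9}
$$

*Moreover, $Z(a,\kappa')>0$ whenever $0<a<a_*(\kappa)$ and $|\kappa'|\le\kappa$.*

In particular, $a_*\to\infty$ as $\kappa\to0$, and $a_*\to1$ as $\kappa\to\infty$.

*Proof.* Put $s=1+a$ and $w_n=r_ne^{-i\alpha_n}$, so that $\alpha_0=\alpha$ and $Z=\sum r_n^{-s}\cos s\alpha_n$. No term is negative if $s\alpha\le\pi/2$. Also $Z(1,\kappa)=1/[8\cosh^2(\kappa/2)]>0$. These two facts give the lower bound.

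Next we show that $Z<0$ when $s\alpha=\pi$, which forces $s>2$. For $x\ge\pi$ let

$$
h(x)={\rm Re}(x-i\kappa)^{-s}=\kappa^{-s}\sin^s\!\beta\,\cos s\beta,\qquad\beta=\arctan(\kappa/x)\in(0,\pi/s].
$$

The derivative $dh/d\beta$ has the sign of $\cos(s+1)\beta$. Hence $h$ rises to a single maximum, at $\beta_m=\pi/(2s+2)$, and then falls. Between consecutive points $x_n=(2n+1)\pi$ it is at least the smaller endpoint value. Therefore

$$
Z\le\frac1{2\pi}\int_\pi^\infty h\,dx+\max h=r_0^{-s}\left[-\frac1{2(s-1)}+\Big(\frac{\sin\beta_m}{\sin\alpha}\Big)^s\sin\beta_m\right].
$$

Since $\beta_m<\alpha/2<\pi/4$, the ratio of sines is below $2^{-1/2}$. The bracket is negative because $2^{-s/2}\pi(s-1)/(s+1)<1$: the left side is at most $3\pi/10$ for $2\le s\le4$, and at most $\pi/4$ for $s\ge4$. If $s\alpha\ge\pi$, this argument applies to some $\kappa'\le\kappa$, which proves the upper bound.

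Finally, suppose that $Z=0$ at a point with $0<s\alpha<\pi$. As $n$ grows, $\cos s\alpha_n$ changes sign once, from negative to positive. We can thus choose $r$ with $\ln(r_n/r)\cos s\alpha_n\ge0$ for all $n$. Using $Z=0$,

$$
\partial_aZ=-\sum_nr_n^{-s}\left[\ln(r_n/r)\cos s\alpha_n+\alpha_n\sin s\alpha_n\right]<0 .
$$

Given $a<a_*$, choose $a''>a$ in the set (8). Then $(1+a'')\alpha<\pi$. On $(0,a'']$ the function $Z(\cdot,\kappa')$ can cross zero only downward, and it is nonnegative at $a''$. It is therefore positive at $a$. ∎

We can now bound the rate of chiral restoration.

**Theorem 1.** *For a state-independent regularization, Eqs. (2) have at high temperature a unique solution with $|M_i|\le M_{\max}$, and it has $\sigma_u=\sigma_d\equiv\sigma_l$. Suppose that on each ray $\mu=\kappa'T$, $0\le\kappa'\le\kappa$, one has $\sigma_l\ge0$ for sufficiently large $T$. Then*

$$
\int^\infty T^{b-1}\sigma_l(T,0)\,dT=\infty\qquad\text{for every }b>a_*(\kappa).
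\tag{10}
$$

*In particular, $\sigma_l(T,0)$ is not $O(T^{-b})$ for any $b>a_*(\kappa)$.*

The proof adapts the Mellin transform method used for oscillation theorems in number theory. It uses Landau's theorem [12]: if $y\ge0$ and $\int_1^\infty T^{s-1}y(T)\,dT$ has a finite abscissa of convergence, the transform is singular at that real point.

*Proof.* By Eq. (6), $F$ and $\partial_MF$ are $O(T^{-\epsilon})$ uniformly in the wedge. At large $T$, Eqs. (2) therefore define a contraction. Its fixed point is unique and hence isospin symmetric. Since $M_u-m_l=2\sigma_l(g_S+K\sigma_s)$,

$$
\sigma_l\,[1+O(T^{-\epsilon})]=F(m_l;T,\mu).
\tag{11}
$$

It is thus enough to study $y_{\kappa'}(T)=F(m_l;T,\kappa'T)$. Write $G(z)=G(m_l;z)$ and fix $0<\kappa'\le\kappa$. Choose the unit of energy so that $z_0\le\pi$ and $y_0,y_{\kappa'}\ge0$ for $T\ge1$. Let

$$
f_{\kappa'}(s)=\int_1^\infty T^{s-1}y_{\kappa'}(T)\,dT,
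$$

and let $a\ge\epsilon$ be the abscissa of convergence of $f_0$. We must show that $a\le a_*(\kappa)$.

*Step 1: a relation between the two rays.* Let $0<s<\epsilon$, and let $w$ be one of the $w_n$ or $w_n^*$, formed with $\kappa'$. Rotating the contour gives

$$
\int_1^\infty T^sG(wT)\,dT=w^{-1-s}\left[g(s)-\int_\pi^wz^sG\,dz\right],\qquad g(s)=\int_\pi^\infty z^sG\,dz .
$$

Summing over $w$ gives $f_{\kappa'}=2Z(s,\kappa')g-E_{\kappa'}$. Here $Z=\frac12\sum_ww^{-1-s}$ and $E_{\kappa'}=\sum_ww^{-1-s}\int_\pi^wz^sG\,dz$.

To estimate $E_{\kappa'}$, integrate along the real axis to $|w|$ and then along an arc. By Eq. (6), each term is $O(|w|^{-1-\epsilon'})$, with $\epsilon'=\frac12\min({\rm Re}\,s,\epsilon)$. This holds locally uniformly in ${\rm Re}\,s>0$, and uniformly for real $s\ge\epsilon$.

The function $Z(s,0)=\pi^{-1-s}(1-2^{-1-s})\zeta(1+s)$ has no zeros in ${\rm Re}\,s>0$. We can therefore eliminate $g$:

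$$
f_{\kappa'}(s)=\rho(s)f_0(s)+E(s),\qquad\rho(s)=\frac{Z(s,\kappa')}{Z(s,0)} .
\tag{12}
$$

Both $\rho$ and $E=\rho E_0-E_{\kappa'}$ are analytic in ${\rm Re}\,s>0$ and bounded for real $s\ge\epsilon$. The regulator enters the relation only through the regular term $E$. By Landau's theorem, $f_{\kappa'}$ converges and Eq. (12) holds for all $0<{\rm Re}\,s<a$.

*Step 2: $a$ is finite.* Möbius inversion of Eq. (5), which converges absolutely, gives

$$
G(\pi T)=\sum_{k\ \rm odd}\text{Möb}(k)\,\frac{y_0(kT)}{2kT}.
$$

Since $G\not\equiv0$, $y_0$ cannot vanish for all large $T$. If $a=\infty$, then $f_0(s)$ grows faster than any exponential of $s$. On the other hand, with $\alpha'=\arctan(\kappa'/\pi)$,

$$
\rho(s)=(\cos\alpha')^{1+s}\left[\cos\big((1+s)\alpha'\big)+o(1)\right]\qquad(s\to\infty).
$$

Along a sequence on which the cosine in the bracket equals $-1$, Eq. (12) gives $f_{\kappa'}\to-\infty$. This contradicts $y_{\kappa'}\ge0$.

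*Step 3: $\rho(a)\ge0$.* Suppose that $c=-\rho(a)>0$ and put $Q=\rho+c$. Then

$$
f_{\kappa'}+cf_0=Qf_0+E,\qquad Q(a)=0 .
$$

Expand about $s=a-\delta$, and call the Taylor coefficients of $f_0$, $Q$ and $E$ respectively $b_n$, $q_n$ and $e_n$. For small $\delta$ one has $Q=O(\delta)$ on the disk of radius $4\delta$. Cauchy's estimates then give $\sum|q_n|(2\delta)^n\le c/2$ and $\sum|e_n|(2\delta)^n<\infty$.

The coefficients of $f_0$ and $f_{\kappa'}$ are nonnegative, so

$$
c\,b_n\le\sum_{k\le n}|q_k|\,b_{n-k}+|e_n| .
$$

Multiplying by $(2\delta)^n$ and summing over $n\le N$, we obtain

$$
\frac c2\sum_{n\le N}b_n(2\delta)^n\le\sum_n|e_n|(2\delta)^n .
$$

By monotone convergence, $\int_1^\infty T^{a+\delta-1}y_0\,dT=\sum b_n(2\delta)^n$ is finite. This contradicts the definition of $a$.

Hence $Z(a,\kappa')\ge0$ for every $\kappa'\le\kappa$, and $a\le a_*(\kappa)$. ∎

Two consequences are immediate. The prescription $\sigma_i=0$ above $T_{eff}$ does not come from any state-independent regularization. Also, a scheme in which the condensate falls faster than every power, such as proper time applied to all terms, gives the wrong sign in every wedge, however narrow.

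The exponent in Theorem 1 cannot be lowered, even if the sign is required at all temperatures.

**Theorem 2.** *Let $0<a<a_*(\kappa)$, and let $M_{\max}$ be sufficiently large. There is a covariant, state-independent regularization with the following properties.*

1. *Its vacuum loop equals $F_\Lambda(M)$ for every $M$, so the vacuum potential is unchanged.*
2. *$F(M;T,\mu)>0$ for $0<M\le M_{\max}$, all $T>0$ and $|\mu|\le\kappa T$. Throughout this wedge, Eqs. (2) have a solution with $\sigma_i>0$ and $M_i>m_i$.*
3. *For all three flavors, $\sigma_i\simeq A_iZ(a,\mu/T)\,T^{-a}$ as $T\to\infty$ at fixed $\mu/T$ in the wedge, with $A_i>0$.*

*If $(1+a)\alpha\le\pi/2$, one may take the pure power $R=v^{-1-a/2}$ (Case A).*

*Proof.* We use the notation of Table I. The function $R(v)$ will be analytic off the negative real axis, and positive and decreasing for $v\ge1$, with $R(1)=1$. It depends only on the squared four-momentum and leaves the quark pole and its residue unchanged.

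*Step 1: the vacuum.* We fix $L=L(M)$ by

$$
\frac{N_cM}{4\pi^2}\int_{M^2}^\infty du\,\Big(1-\frac{M^2}u\Big)R\Big(1+\frac u{L^2}\Big)=F_\Lambda(M).
\tag{13}
$$

After division by $M$, the left side increases strictly from $0$ to $\infty$ with $L$. The solution is therefore unique, and it is a positive, even, continuously differentiable function of $M$. This proves property 1.

*Step 2: Case A.* Put $x=\sqrt{z^2+M^2}$, so that $|\arg x|\le\alpha$. Substitute $p=xt$ for real $x$ and continue analytically:

$$
G=\frac{2N_cM}{\pi^2}\,x\int_0^\infty\frac{t^2dt}{1+t^2}\left[1+\frac{x^2(1+t^2)}{L^2}\right]^{-1-a/2}.
\tag{14}
$$

The phase of the bracket lies strictly between $0$ and $2\arg x$, unless both vanish. Including the factor $x$, the phase of the integrand is thus smaller than $(1+a)\alpha$ in modulus. If $(1+a)\alpha\le\pi/2$, every term of Eq. (5) is positive, and $F/M>0$ for all $M$, $L$ and $T$.

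*Step 3: Case B.* Otherwise, choose $0<a_0<a$ with $(1+a_0)\alpha\le\pi/2$, and let the exponent rise slowly from $a_0$ to $a$:

$$
R(v)=\exp\left[-\int_0^{\ln v}\Big(1+\frac{a_\eta(t)}2\Big)dt\right],\qquad a_\eta(t)=a-(a-a_0)e^{-\eta t},\qquad0<\eta\le1 .
\tag{15}
$$

For $v\ge1$, $R$ lies between the pure powers with exponents $a$ and $a_0$. Hence, for $|M|\le M_{\max}$, $L(M)$ stays in a compact subset of $(0,\infty)$ that does not depend on $\eta$.

Let $\bar u$ and $\bar v$ denote $u$ and $v$ with $z$ replaced by $|z|$. In the sector, $|u|\ge\bar u\cos\alpha$ and $|v|\ge\bar v\cos\alpha$. Moreover, $a_\eta(t)$ is bounded for ${\rm Re}\,t\ge\ln\cos\alpha$. It follows that

$$
\left|\frac{R(v)}u\right|\le C_1\frac{R(\bar v)}{\bar u},
\tag{16}
$$

with $C_1$ independent of $\eta$, $M$ and $L$. The same bound holds in Case A. Since $vR'/R$ is bounded, Eq. (6) follows with $\epsilon=a$.

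For $M>0$, $G$ decreases along the positive real axis, and $\omega_n\ge\omega/2$ for $2n\pi T\le\omega\le(2n+2)\pi T$. The sum (5) is therefore dominated by the vacuum integral with $\omega$ replaced by $\omega/2$, and

$$
|F|\le2C_1F_\Lambda\le\frac{2C_1N_c\Lambda^3}{3\pi^2}\equiv\sigma_{\max}.
\tag{17}
$$

We claim that $F/M>0$ in the whole wedge if $\eta$ is small enough. If not, there is a sequence of points with $\eta\to0$ and $F/M\le0$. We may assume that $M$, $L$ and $\mu/T\to\kappa'$ converge, and that $T\to T_\infty\in[0,\infty]$.

If $T_\infty<\infty$, then $R\to v^{-1-a_0/2}$. By dominated convergence, $F/M$ tends to its Case A value with exponent $a_0$, which is the vacuum integral if $T_\infty=0$. This limit is positive, a contradiction.

If $T_\infty=\infty$, put $V=T^2/L^2$ and $p=Tq$. Pass to a subsequence with $a_\eta(\ln V)\to a'\in[a_0,a]$. At fixed $n$ and $q$,

$$
R(v)/R(V)\to(w_n^2+q^2)^{-1-a'/2}.
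$$

By Eq. (16), this ratio is bounded by a constant times $(|w_n|^2+q^2)^{-1-a_0/2}$. Dominated convergence then gives

$$
\frac{F}{MT^2R(V)}\to\frac{2N_c}{\pi^2}\,B\Big(\frac32,\frac{1+a'}2\Big)Z(a',\kappa'),
\tag{18}
$$

where $B$ is the beta function. The Lemma shows that this is positive, again a contradiction.

*Step 4: the gap equations.* Take $M_{\max}\ge m_s+m_l+2g_S\sigma_{\max}+2K\sigma_{\max}^2$, and then fix a small $\eta$. Equations (2) map the box $m_i\le M_i\le M_{\max}$ into itself, so Brouwer's theorem gives property 2.

At fixed $\eta$, $v^{1+a/2}R(v)$ tends to a positive constant as $v\to\infty$. Equation (18) therefore holds with $a'=a$ as $T\to\infty$. Property 3 follows from Eq. (11) and from its analog $\sigma_s[1+o(1)]=F(m_s;T,\mu)+o(\sigma_l^2)$. ∎

Case A retains the high-momentum quarks that motivated regularization I. To see this, write

$$
\frac{R}{u}=\int_0^\infty d\tau\,e^{-\tau u}\left[1-\hat\Gamma(\tau L^2)\right],\qquad\hat\Gamma(x)=\frac{\Gamma(1+a/2,x)}{\Gamma(1+a/2)} .
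$$

Poisson summation at $\mu=0$, together with Eq. (13), gives

$$
F-F_{\rm I}=\frac{N_cM}{2\pi^2}\int_0^\infty\frac{d\tau}{\tau^2}\,e^{-\tau M^2}\hat\Gamma(\tau L^2)\sum_{\ell\ge1}(-1)^{\ell+1}e^{-\ell^2/4\tau T^2}.
\tag{19}
$$

The alternating sum lies between zero and its first term. The difference is thus positive and, at low $T$, is $O(e^{-\lambda L/T})$ for every $\lambda<1$. Equation (13) gives $L(0)=\sqrt a\,\Lambda$, which is 984 MeV for $a=8/3$. The new scheme follows regularization I for $T\ll L$ and then crosses over smoothly to a positive power law.

Theorem 1 concerns asymptotic temperatures. When the sign is required at all densities, there is also an optimal bound at each temperature. Consider the schemes

$$
F=F_\Lambda(M)-\int d\nu_M(E)\left[n_F(E-\mu)+n_F(E+\mu)\right].
\tag{20}
$$

Here $n_F$ is the Fermi function, and $\nu_M$ is a signed measure on $E>0$ of at most polynomial growth. We assume that the regulator does not add states: $d\nu_M\le d\nu^0_M$, where $d\nu_M^0=(N_cM/\pi^2)\sqrt{E^2-M^2}\,dE$ on $E>M$ is the free measure. This covers regularizations I and II and every sharp or smooth thermal cutoff.

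**Theorem 3.** *If such a scheme has $F\ge0$ for all $M>0$, $T$ and $\mu$, then $TF(M;T,0)$ is nondecreasing in $T$, and $F\ge F_{\rm II}$ everywhere. Every solution of Eqs. (2) with positive masses has $\sigma_i\ge\sigma_i^{\rm II}$, where $\sigma_i^{\rm II}$ is the smallest positive solution in regularization II.*

*Proof.* With $j(\mu')=F_\Lambda-\nu_M\big((0,|\mu'|)\big)$, Eq. (20) reads

$$
F=\int_{-\infty}^\infty\frac{j(\mu')\,d\mu'}{4T\cosh^2[(\mu-\mu')/2T]} .
$$

Letting $T\to0$ shows that $j\ge0$ almost everywhere. The monotonicity of $TF$ at $\mu=0$ follows.

We also have $j\ge j_{\rm I}$, where $j_{\rm I}$ is formed with $\nu_M^0$. The function $j_{\rm I}$ changes sign at $|\mu'|=\sqrt{\Lambda^2+M^2}$, and $j_{\rm II}=\max(j_{\rm I},0)$. Hence $j\ge j_{\rm II}$ and $F\ge F_{\rm II}$.

Finally, with $E=\sqrt{p^2+M^2}$,

$$
F_{\rm II}=\frac{N_c}{\pi^2}\int_0^\Lambda p^2dp\,\frac ME\,\frac{\sinh(E/T)}{\cosh(E/T)+\cosh(\mu/T)}
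$$

increases with $M$. Iterating the gap equations of regularization II from $M_i=m_i$ gives an increasing sequence. It stays below the given solution and converges to the smallest positive solution of regularization II. ∎

For example, take $T=333$ MeV and $\mu=0$. Bounding $\tanh(E/2T)/E$ by its value at $p=\Lambda$ gives $\sigma_s\ge F_{\rm II}(m_s)>(154\ {\rm MeV})^3$. No scheme covered by Theorem 3 can remove the strange condensate at $T_{eff}$.

We now turn to the axial symmetry. At nonzero $\theta$ the condensates become complex, $\Sigma_i=\sigma_ie^{i\varphi_i}$, and

$$
\Omega=g_S\sum_i|\Sigma_i|^2+4K\,{\rm Re}\big(e^{i\theta}\Sigma_u\Sigma_d\Sigma_s\big)+\sum_iW(|\mathcal M_i|),\qquad\mathcal M_i=m_i+2g_S\Sigma_i+2Ke^{-i\theta}\Sigma_j^*\Sigma_k^* .
$$

Put $\psi=\theta+\sum_i\varphi_i$. On a smooth branch of solutions, $d\Omega/d\theta=2K\sigma_u\sigma_d\sigma_s\sin\psi$. The gap equations make $\mathcal M_i/\Sigma_i$ real, so $m_i\sin\varphi_i=-2K\sigma_j\sigma_k\sin\psi$. Differentiating at $\theta=0$ gives a relation of the form familiar from chiral Lagrangians [13]:

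$$
\frac1\chi=\frac1{2K\sigma_u\sigma_d\sigma_s}+\sum_i\frac1{m_i\sigma_i}.
\tag{21}
$$

The sign requirement thus has an observable meaning. The susceptibility is positive when all $\sigma_i$ are positive, and negative when all three have changed sign. For positive condensates it increases with each $\sigma_i$, so Theorem 3 also gives $\chi\ge\chi^{\rm II}$. When the condensates tend to zero, $\chi\simeq2K\sigma_l^2\sigma_s$.

**Corollary.** *Let $K\propto T^{-k}$ at high temperature, with $k\ge0$. Assume the hypotheses of Theorem 1, and that at $\mu=0$ the strange condensate melts no faster than the light one: $\sigma_s\ge c\,\sigma_l$ for some $c>0$. If $\chi(T,0)=O(T^{-b})$, then*

$$
b\le k+3a_*(\kappa).
\tag{22}
$$

*Every $b$ with $k<b<k+3a_*(\kappa)$ is attained.*

*Proof.* The proofs of Theorems 1 and 2 need only that $K$ be bounded. The assumptions give $\sigma_l^3=O(T^{k-b})$, and Theorem 1 yields Eq. (22). Theorem 2 with $a=(b-k)/3$ gives the converse. ∎

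For constant $K$, the QCD slope $b=8$ requires $a=8/3$. The corresponding value of $\kappa$ can be located by hand. The derivative

$$
\partial_\kappa Z=-(1+a)\sum_nr_n^{-2-a}\sin[(2+a)\alpha_n]
$$

is negative for $0<(2+a)\alpha\le\pi$, which covers the range needed.

- At $\kappa=1.46$, the first four terms of $\pi^{11/3}Z(8/3,\kappa)$ are $-0.01701$, $0.01441$, $0.00254$ and $0.00077$. All later terms are positive, so $Z>0$.
- At $\kappa=1.47$, the first term is $-0.0236$. The others sum to less than $3^{-11/3}+5^{-11/3}+\dots<0.0221$, so $Z<0$.

Hence $a_*(1.46)>8/3>a_*(1.47)$, and the threshold in baryon chemical potential is $\mu_B/T=3\kappa\simeq4.4$. The simple regulator $R=v^{-7/3}$ of Case A already works for $\kappa\le\pi\tan(3\pi/22)\simeq1.43$, within about 2% of the optimum.

The Pauli–Villars scheme of Ref. [7] is the pure power with $a=2$, and $Z(2,\kappa)$ changes sign at $\kappa\simeq1.91$. By Eq. (18), its condensates have the wrong sign at high temperature just beyond this ray. Table II collects these results.

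**TABLE II.** High-temperature behavior at $\mu=0$ for constant $K$, and the range of $\mu/T$ in which the condensates keep their sign.

| Scheme | $\sigma_i$ | $\chi$ | Range of $\mu/T$ |
|---|---|---|---|
| Regularization I | wrong sign | negative | none |
| Regularization II | $T^{-1}$ | $T^{-3}$ | all (optimal exponent) |
| Pauli–Villars [7] | $T^{-2}$ | $T^{-6}$ | up to 1.91 at high $T$ |
| Proper time on all terms | faster than any power | faster than any power | no wedge |
| Case A, $a=8/3$ | $T^{-8/3}$ | $T^{-8}$ | up to 1.43 at all $T$ |
| Case B, $a=8/3$ | $T^{-8/3}$ | $T^{-8}$ | up to 1.46 at all $T$ (optimal) |

Finally, we check the pressure. Equations (3) and (6) give $-\Omega=3P_0+O(T^{-\epsilon})$ throughout the wedge. Cases A and B therefore reach the Stefan–Boltzmann limit, with all quantities derived from one potential and no prescription imposed above $T_{eff}$.

## III. SUMMARY AND CONCLUSIONS

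We have determined how fast a state-independent regularization can restore the chiral and axial symmetries of the SU(3) NJL model. The rate at $\mu=0$ is limited by the range of $\mu/T$ in which the condensates keep their sign. The limiting exponent $a_*(\kappa)$ is independent of the couplings, the masses and the cutoff. Every smaller exponent is realized by a covariant regulator with the usual vacuum potential and the correct limiting pressure. At each temperature, regularization II melts the condensates fastest among the schemes of Theorem 3.

This gives a quantitative answer to the question posed in Ref. [1]. The condensates alone can restore the axial symmetry at the rate expected in QCD, including in the strange sector, but only in a model restricted to $\mu_B/T\lesssim4.4$. If the sign is required at all densities, they supply at most a factor $T^{-3}$. An anomaly coefficient $K\propto T^{-k}$ must then have $k\ge5$.

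The results concern homogeneous mean fields without a Polyakov loop, and Theorem 1 is an asymptotic statement about the model, not about QCD. Like the Pauli–Villars regulator, Cases A and B have unphysical singularities above the scale $L$. We have specified them only at zero external momentum, so meson masses and mixing angles remain to be computed.
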